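\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\mathbf{id}}

\title{On the variational solution of a Monge--Amp\`ere problem\\ for forced axisymmetric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cullen and Sedjro on the existence, uniqueness and boundary regularity of the variational solution of a free boundary Monge--Amp\`ere problem for axisymmetric flows. The unknown domain is relaxed to a density, and the minimax theorem gives a saddle point. One rearrangement identity then turns the density back into a domain and shows that this domain is unique. We also correct the uniqueness statement in a degenerate case: the minimizer may then fail to be unique, but it is still unique among nondecreasing profiles.
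\end{abstract}

\section{Introduction}

This paper concerns the balanced axisymmetric vortex, a model of a tropical cyclone that goes back to Eliassen \cite{El}. Cullen and Sedjro \cite{CS} studied a version in which the vortex has a free boundary and is surrounded by fluid at rest. They used mass transportation, which Cullen and Gangbo \cite{CG} had applied to a free surface in shallow water. The construction in \cite{CS} rests on a static result, Theorem 4.2 there: the distribution of angular momentum and temperature determines the shape of the vortex and its pressure. Our aim is to prove that theorem by a simpler method.

\subsection{The model and its Monge--Amp\`ere problem}

In cylindrical coordinates the vortex occupies $\{r_0\le r\le\zeta(z),\ 0\le z\le H\}$. Let $\varphi$ be the pressure and $\Omega$ the rotation rate, and put $2s=r_0^{-2}-r^{-2}$ and $P=\varphi+\Omega^2r^2/2$. The balance relations say that $\nabla_{s,z}P=(\Upsilon,Z)$, where $\Upsilon$ is the squared angular momentum and $Z$ is a multiple of the temperature. Set
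\[
b=\frac1{2r_0^2},\qquad \D=[0,b)\times[0,H],\qquad
e(s)=\frac{r_0^4}{(1-2r_0^2s)^2},\qquad m(s)=\frac{\Omega^2r_0^2}{2(1-2r_0^2s)} .
\]
The volume element becomes $e(s)\,ds\,dz$, and $\varphi=0$ becomes $P=m$. The vortex is described by a \emph{profile}, that is, a Borel function $\rho:[0,H]\to[0,b)$. We write
\[
D_\rho=\{(s,z)\in\D:s\le\rho(z)\},\qquad \chi_\rho=\chi_{D_\rho},\qquad \mu_\rho=e\chi_\rho\mathcal L^2 .
\]
Given the distribution $\sigma$ of $(\Upsilon,Z)$, one seeks $\rho$ and Legendre conjugate functions $P,\Psi$ with
\begin{equation}\label{MA}
e(\partial_\Upsilon\Psi)\det\nabla^2\Psi=\sigma,\qquad
\nabla\Psi(\spt\sigma)=D_\rho,\qquad
P(\rho(z),z)=m(\rho(z))\ \text{ on }\{\rho>0\}.
\end{equation}

Write $p=(s,z)$, $q=(\Upsilon,Z)$ and $\kappa=\int(b\Upsilon-\Omega\sqrt\Upsilon)\,d\sigma$. The \emph{primal problem} is to minimize the energy
\begin{equation}\label{primal}
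I(\rho,\gamma)=\kappa+\int\big(m(s)-\langle p,q\rangle\big)\,d\gamma
\end{equation}
over the set $\mathfrak L_\sigma$ of pairs in which $\rho$ is a profile with $\mu_\rho(\D)=1$ and $\gamma$ is a measure with marginals $\mu_\rho$ and $\sigma$. The \emph{dual problem} is to maximize
\begin{equation}\label{dual}
J(\Psi,P)=\kappa-\int\Psi\,d\sigma+j(P),\qquad j(P)=\inf_\rho\int_{D_\rho}(m-P)\,e\,ds\,dz,
\end{equation}
over the set $\U$ of pairs $(\Psi,P)\in C(\R^2_+)\times C(\bar\D)$ with $P(p)+\Psi(q)\ge\langle p,q\rangle$ everywhere. The infimum in $j$ is over all profiles, of any mass.

\subsection{Difficulties and plan of the paper}

The functions $\chi_\rho$ form a set that is neither convex nor weakly closed. In \cite{CS} this is overcome on the dual side. One selects the minimizers in $j(P)$ level by level, studies them through a twist condition, proves that they depend continuously on $P$, and differentiates $J$ at a maximizer. A separate study of the inverse of $\rho$ then gives the regularity. The dual problem is also the route taken by Cheng \cite{Ch} for semi-geostrophic flow and by Sedjro \cite{S19} for a stratified ambient fluid. See \cite{S22} for a wider class of equations of type \eqref{MA}.

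We need none of these steps. We replace $\chi_\rho$ by a density $h$, so that the Lagrangian is affine in $h$ and concave in $P$ and has a saddle point. Since $Z\ge0$, pushing $h$ to the top of each vertical line never increases the Lagrangian, and it produces a monotone domain. Applied to the saddle point, this gives existence. Applied to the average of two minimizers, it gives uniqueness.

The ingredients have earlier sources. Lemma \ref{gap}, the use of empty and flat domains to control the additive constant in $P$, and the connectedness argument in Proposition \ref{dualuniq} follow \cite{CS}. That monotone rearrangement of $\rho$ lowers the energy is recorded in \cite{CS} and credited there to \cite{S12}. Lemma \ref{bath} is a form of the bathtub principle \cite[Theorem 1.14]{LL}. Relaxing an unknown domain to a density is familiar from partial transport \cite{CM}, and for subgraphs from \cite{PCBC}. The rotation in Proposition \ref{reg} is due to Minty \cite{Mi}.

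Section \ref{sec:not} fixes notation and states the two classical theorems that we use. Section \ref{sec:main} contains the main theorem and its proof. Section \ref{sec:axis} is needed only when $\sigma$ charges the axis $\{Z=0\}$, where the uniqueness statement of \cite{CS} requires a correction. We do not revisit the time-dependent problem.

\section{Notation and Definitions}\label{sec:not}

\begin{itemize}
\item The constants $r_0,H,\Omega,R_0$ are positive, and $\R^2_+=[0,\infty)^2$. Throughout, $\sigma$ is a Borel probability measure with support $\Delta\subset[0,R_0]^2$. The push-forward of $\mu$ by $T$ is $T_\#\mu$.

\item The functions $e$ and $m$ are positive, increase to $+\infty$, and satisfy $m'=\Omega^2e$. We define $\ell>0$ and $0<s_1<M<b$, all independent of $\sigma$, by
\[
\ell=R_0(b+H),\qquad H\int_0^{s_1}e\,ds=1,\qquad m(M)=m(s_1)+\ell .
\]

\item Profiles that agree a.e.\ are identified. A nondecreasing profile is always taken left continuous on $(0,H]$, with $\rho(0)=\rho(0+)$.

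\item For $P\in C(\bar\D)$ and measurable $h:\D\to[0,1]$ we set
\[
F_P(h)=\int_\D(m-P)\,h\,e\,ds\,dz,\qquad \Pi_P(t,z)=\int_0^t\big(m(s)-P(s,z)\big)e(s)\,ds .
\]
Thus $F_P(\chi_\rho)=\int_0^H\Pi_P(\rho(z),z)\,dz$ and $j(P)=\inf_\rho F_P(\chi_\rho)$. Since $(P-m)_+e$ is bounded, $F_P$ takes values in $(-\infty,\infty]$ and $j(P)$ is finite.

\item For $q\in\R^2_+$ and $p\in\bar\D$, the Legendre transforms are
\[
P^*(q)=\max_{p\in\bar\D}\big(\langle p,q\rangle-P(p)\big),\qquad
\Psi^*(p)=\max_{q\in\Delta}\big(\langle p,q\rangle-\Psi(q)\big),
\]
and $\U_0=\{(\Psi,P)\in\U:P=\Psi^*,\ \Psi=P^*\}$. Both transforms are convex and Lipschitz, and $P=\Psi^*$ satisfies
\begin{equation}\label{mono}
0\le P(s',z')-P(s,z)\le R_0(s'-s+z'-z)\qquad\text{whenever } s\le s',\ z\le z'.
\end{equation}

\item For $(\Psi,P)\in\U$ put $\hat P=(P^*)^*$ and $\hat\Psi=\hat P^*$. Then $\hat P\le P$, and $\hat\Psi=P^*\le\Psi$ on $\Delta$. Hence
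\begin{equation}\label{hat}
(\hat\Psi,\hat P)\in\U_0\qquad\text{and}\qquad J(\hat\Psi,\hat P)\ge J(\Psi,P).
\end{equation}

\item \emph{Minimax theorem} \cite{Si}. Let $X,K$ be nonempty compact convex subsets of topological vector spaces. Let $L:X\times K\to\R$ be continuous and convex in the first variable, and continuous and concave in the second. Then there is a saddle point $(x,y)$, that is, $L(x,y')\le L(x,y)\le L(x',y)$ for all $x'\in X$ and $y'\in K$.

\item \emph{Kantorovich duality} \cite[Proposition 1.11 and Theorem 1.39]{Sa}. Let $\mu,\nu$ be Borel probability measures on compact sets $A,B\subset\R^2$. There are a measure $\gamma$ with marginals $\mu,\nu$ and functions $P_0\in C(A)$, $\Psi_0\in C(B)$ such that $P_0(p)+\Psi_0(q)\ge\langle p,q\rangle$ on $A\times B$, with equality $\gamma$-a.e.
\end{itemize}

\section{The Minimax Method and the Monge--Amp\`ere Problem}\label{sec:main}

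We use the notions of solution of \cite{CS}.

\begin{definition}
Let $(\Psi,P)\in\U_0$ and let $\rho$ be a profile such that
\begin{equation}\label{bc}
P(\rho(z),z)=m(\rho(z))\qquad\text{whenever }\rho(z)>0 .
\end{equation}
The triple $(\Psi,P,\rho)$ solves \eqref{MA} in the \emph{dual weak sense} if $\nabla P_\#\mu_\rho=\sigma$. When $\sigma\ll\mathcal L^2$, it solves \eqref{MA} in the \emph{weak sense} if $\nabla\Psi_\#\sigma=\mu_\rho$.
\end{definition}

\begin{theorem}\label{main}
Let $\sigma$ be a Borel probability measure with support $\Delta\subset[0,R_0]^2$.
\begin{enumerate}
\item[(i)] $I$ has a minimizer $(\bar\rho,\bar\gamma)\in\mathfrak L_\sigma$ with $\bar\rho$ nondecreasing and $\bar\rho\le M<1/(2r_0^2)$. The maximum of $J$ over $\U$ equals $I(\bar\rho,\bar\gamma)$ and is attained at exactly one pair $(\bar\Psi,\bar P)\in\U_0$.
\item[(ii)] $\bar\gamma=(\id\times\nabla\bar P)_\#\mu_{\bar\rho}$, and $(\bar\Psi,\bar P,\bar\rho)$ solves \eqref{MA} in the dual weak sense. If $\sigma\ll\mathcal L^2$, it also solves \eqref{MA} in the weak sense, and $\nabla\bar P$ and $\nabla\bar\Psi$ are inverse to each other $\mu_{\bar\rho}$-a.e.\ and $\sigma$-a.e.
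\item[(iii)] If $\sigma(\{Z=0\})=0$, then $(\bar\rho,\bar\gamma)$ is the only minimizer of $I$. For every $\sigma$, it is the only minimizer whose profile is nondecreasing.
\item[(iv)] $\partial D_{\bar\rho}$ is the union of at most three segments and a curve $G$, which is the graph of a $1$-Lipschitz function over the diagonal direction. If $Z\ge\delta>0$ on $\Delta$, then $G\cap\{s>0\}$ is also the graph of a Lipschitz function of $s$, with constant at most $m'(M)/\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement differs from that of \cite{CS} in two respects. First, uniqueness among all profiles is asserted there for every $\sigma$. Example \ref{ex} shows that this can fail when $\sigma$ charges $\{Z=0\}$, and (iii) is the corrected statement. Second, the regularity is stated there under the hypothesis $\Upsilon\ge1/R_0$, while its proof, which produces a graph over the $s$-axis, uses $Z\ge1/R_0$. Part (iv) gives a finite union of Lipschitz graphs with neither hypothesis, and the graph over the $s$-axis under the second.
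\end{remark}

\subsection{Comparison of the primal and dual problems}

\begin{lemma}\label{gap}
We have $I(\rho,\gamma)\ge J(\Psi,P)$ for all $(\rho,\gamma)\in\mathfrak L_\sigma$ and $(\Psi,P)\in\U$. If equality holds and $(\Psi,P)\in\U_0$, then:
\begin{enumerate}
\item[(a)] $P(p)+\Psi(q)=\langle p,q\rangle$ on $\spt\gamma$, and $\gamma=(\id\times\nabla P)_\#\mu_\rho$. If $\sigma\ll\mathcal L^2$, then also $\gamma=(\nabla\Psi\times\id)_\#\sigma$.
\item[(b)] $F_P(\chi_\rho)=j(P)$, and $\rho(z)$ minimizes $\Pi_P(\cdot,z)$ for a.e.\ $z$. If $\rho$ is nondecreasing, then \eqref{bc} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By the marginal conditions,
\[
I(\rho,\gamma)-J(\Psi,P)=\int\big(P(p)+\Psi(q)-\langle p,q\rangle\big)\,d\gamma+\big(F_P(\chi_\rho)-j(P)\big),
\]
and both terms are nonnegative. Suppose that both vanish.

(a) The integrand is continuous and nonnegative, so it attains its minimum $0$ at every point of $\spt\gamma$. Hence $q=\nabla P(p)$ if $(p,q)\in\spt\gamma$ and $p$ is an interior point at which $P$ is differentiable. This covers $\gamma$-a.e.\ point, since $\mu_\rho\ll\mathcal L^2$. The same argument applies to $\Psi$ when $\sigma\ll\mathcal L^2$.

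(b) For rational $t\in[0,b)$ the set $\{z:\Pi_P(t,z)<\Pi_P(\rho(z),z)\}$ is null, since otherwise setting $\rho=t$ on it would lower $F_P(\chi_\rho)$. As $\Pi_P$ is continuous, $\rho(z)$ minimizes $\Pi_P(\cdot,z)$ for a.e.\ $z$. If $\rho$ is nondecreasing, its one-sided continuity extends this to every $z$. At a positive minimizer, $\partial_t\Pi_P=(m-P)e$ vanishes, which is \eqref{bc}.
\end{proof}

\subsection{Relaxation and rearrangement}

Let $X$ be the set of measurable $h:\D\to[0,1]$ that vanish for $s>M$ and for which
\[
a_h(s)=H-\int_0^Hh(s,z)\,dz
\]
agrees a.e.\ with a nondecreasing function, which we again call $a_h$. It contains $\chi_\rho$ for every profile $\rho\le M$. It is a bounded, closed and convex subset of $L^2([0,M]\times[0,H])$, so it is weakly compact.

For $h\in X$, let $h^\sharp\in X$ be the indicator function of $\{z>a_h(s)\}$. Then $h^\sharp=\chi_\rho$ a.e.\ for the nondecreasing profile $\rho\le M$ given on $(0,H]$ by $\rho(z)=\sup\{s:a_h(s)<z\}$, with $\sup\emptyset=0$.

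\begin{lemma}\label{bath}
If $h\in X$ and $P\in C(\bar\D)$ is nondecreasing in $z$, then
\[
F_P(h)-F_P(h^\sharp)=\int_\D\big|P(s,a_h(s))-P(s,z)\big|\,|h-h^\sharp|\,e\,ds\,dz\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
The function $h-h^\sharp$ has zero integral on almost every vertical line. So we may replace $m(s)$ by $P(s,a_h(s))$ in $\int(m-P)(h-h^\sharp)e$. The two factors are then both nonnegative for $z<a_h(s)$ and both nonpositive for $z>a_h(s)$.
\end{proof}

\subsection{Existence of a minimizer and a maximizer}

\begin{proposition}\label{exist}
There are $(\bar\rho,\bar\gamma)\in\mathfrak L_\sigma$ and $(\bar\Psi,\bar P)\in\U_0$ such that $I(\bar\rho,\bar\gamma)=J(\bar\Psi,\bar P)$, the profile $\bar\rho$ is nondecreasing, $\bar\rho\le M$, and $\bar P\le m(M)$.
\end{proposition}

\begin{proof}
Let $K$ be the set of $P\in C(\bar\D)$ that satisfy \eqref{mono} and $-\ell\le P(0,0)\le m(s_1)$. It is convex, and compact by the Arzel\`a--Ascoli theorem. Every $P\in K$ satisfies
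\begin{equation}\label{osc}
P(0,0)\le P\le P(0,0)+\ell\le m(M).
\end{equation}
On $X\times K$ define
\[
L(h,P)=\kappa-\int P^*\,d\sigma+F_P(h).
\]
This is affine and weakly continuous in $h$. It is concave and continuous in $P$, because $P\mapsto P^*$ is convex and $1$-Lipschitz for the uniform norm. Let $(h,P)$ be a saddle point.

\emph{Step 1. The density may be taken to be a domain.} By Lemma \ref{bath}, for every $P'\in K$,
\[
L(h^\sharp,P')\le L(h,P')\le L(h,P)\le L(h^\sharp,P).
\]
Taking $P'=P$ gives $L(h^\sharp,P)=L(h,P)$, so $(h^\sharp,P)$ is also a saddle point. Write $h^\sharp=\chi_{\bar\rho}$ with $\bar\rho\le M$ nondecreasing. By \eqref{osc}, replacing a profile $\rho$ by $\min(\rho,M)$ does not increase $F_P(\chi_\rho)$. Since $\chi_{\bar\rho}$ minimizes $F_P$ over $X$, it follows that
\begin{equation}\label{jP}
F_P(\chi_{\bar\rho})=j(P),\qquad\text{that is,}\qquad L(\chi_{\bar\rho},P)=J(P^*,P).
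\end{equation}

\emph{Step 2. The domain has mass one.} Let $\lambda=\mu_{\bar\rho}(\D)$. Adding a constant $c$ to $P$ adds $c(1-\lambda)$ to $L(\chi_{\bar\rho},P)$, and $P$ maximizes this quantity over $K$. If $\lambda<1$, we must therefore have $P(0,0)=m(s_1)$. Then $P>m$ for $s<s_1$, so \eqref{jP} forces $\bar\rho\ge s_1$ a.e.\ and $\lambda\ge1$, a contradiction. If $\lambda>1$, we must have $P(0,0)=-\ell$. Then $P\le0<m$, so \eqref{jP} forces $\bar\rho=0$, again a contradiction. Thus $\lambda=1$.

\emph{Step 3. There is no duality gap.} Apply Kantorovich duality to $\mu_{\bar\rho}$ on $\bar\D$ and $\sigma$ on $\Delta$, obtaining $\bar\gamma$, $P_0$ and $\Psi_0$. Put $P_1=\Psi_0^*$. Then $P_1\le P_0$, and $P_1^*\le\Psi_0$ on $\Delta$, so $P_1(p)+P_1^*(q)=\langle p,q\rangle$ holds $\bar\gamma$-a.e. This identity survives the addition of a constant to $P_1$, so we may assume $P_1\in K$. Hence
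\[
I(\bar\rho,\bar\gamma)=L(\chi_{\bar\rho},P_1)\le L(\chi_{\bar\rho},P)=J(P^*,P).
\]
Let $(\bar\Psi,\bar P)\in\U_0$ be the pair obtained from $(P^*,P)$ by \eqref{hat}. Then $\bar P\le P\le m(M)$ and $I(\bar\rho,\bar\gamma)\le J(\bar\Psi,\bar P)$. Lemma \ref{gap} gives the reverse inequality.
\end{proof}

In particular $\min I=\max J$. So (a) and (b) of Lemma \ref{gap} hold for every minimizer of $I$ paired with every maximizer of $J$ in $\U_0$.

\subsection{Uniqueness}

\begin{proposition}\label{primaluniq}
Let $(\rho_0,\gamma_0)$ and $(\rho_1,\gamma_1)$ minimize $I$, and let $h=\frac12(\chi_{\rho_0}+\chi_{\rho_1})$. Then $h\in X$ and
\begin{equation}\label{flat}
\partial_z\bar P=0\qquad\text{a.e.\ on }\{h\ne h^\sharp\}.
\end{equation}
If $\sigma(\{Z=0\})=0$, the two minimizers coincide.
\end{proposition}

\begin{proof}
Since $\bar P\le m(M)$, Lemma \ref{gap}(b) gives $\rho_i\le M$ a.e., so $h\in X$. It also gives $F_{\bar P}(h)=j(\bar P)\le F_{\bar P}(h^\sharp)$. Hence the integral in Lemma \ref{bath} vanishes. At a.e.\ point $(s,z)$ where $h\ne h^\sharp$, the monotone function $\bar P(s,\cdot)$ is therefore constant between $z$ and $a_h(s)$. This proves \eqref{flat}.

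By Lemma \ref{gap}(a), $\mu_{\rho_i}(\{\partial_z\bar P=0\})=\sigma(\{Z=0\})$. If this is zero, \eqref{flat} shows that $h=0$ a.e.\ on $\{h\neq h^\sharp\}$, so $h\le h^\sharp$ a.e. The two functions have the same integral, so $h=h^\sharp$ a.e. Thus $h$ never takes the value $\frac12$ outside a null set, which means $\rho_0=\rho_1$. Lemma \ref{gap}(a) then gives $\gamma_0=\gamma_1$.
\end{proof}

\begin{proposition}\label{dualuniq}
$(\bar\Psi,\bar P)$ is the only maximizer of $J$ in $\U_0$.
\end{proposition}

\begin{proof}
Let $(\Psi,P)\in\U_0$ be a maximizer, and let $O=\{(s,z):0<z<H,\ 0<s<\bar\rho(z)\}$. As $\bar\rho$ is nondecreasing and left continuous, $O$ is open and connected, and $\bar O=\spt\mu_{\bar\rho}$. Lemma \ref{gap}(a), applied with $\bar\gamma$, gives $\nabla P=\nabla\bar P$ a.e.\ in $O$. So $P-\bar P$ is constant on $\bar O$. The constant is zero, because both functions satisfy \eqref{bc} at $(\bar\rho(H),H)\in\bar O$.

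By compactness, for each $q\in\Delta$ there is $p\in\bar O$ with $(p,q)\in\spt\bar\gamma$. Then $\Psi(q)=\langle p,q\rangle-P(p)=\bar\Psi(q)$. Thus $\Psi=\bar\Psi$ on $\Delta$. Taking transforms gives $P=\bar P$ on $\bar\D$, and then $\Psi=\bar\Psi$ on $\R^2_+$.
\end{proof}

\subsection{Regularity of the domain}

\begin{proposition}\label{reg}
Part (iv) of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $G=\{(s,z):0\le z\le H,\ \bar\rho(z)\le s\le\bar\rho(z+)\}$, where $\bar\rho(H+)=\bar\rho(H)$. Then $\partial D_{\bar\rho}$ is the union of $G$ and the segments $\{0\}\times[0,H]$, $[0,\bar\rho(0)]\times\{0\}$ and $[0,\bar\rho(H)]\times\{H\}$. Any two points of $G$ satisfy $(s'-s)(z'-z)\ge0$, so
\[
|(s'-z')-(s-z)|\le|(s'+z')-(s+z)| .
\]
Thus along $G$ the coordinate $s-z$ is a $1$-Lipschitz function of $s+z\in[\bar\rho(0),\bar\rho(H)+H]$.

Now suppose $Z\ge\delta$ on $\Delta$, so that $\partial_z\bar P\ge\delta$ and $\partial_s\bar P\ge0$ a.e. Let $(s,z),(s',z')\in G$ with $s>0$ and $z<z'$. Then $s\le\bar\rho(z+)\le\bar\rho(z')\le s'\le M$. By \eqref{bc} and continuity, $\bar P=m$ at both $(\bar\rho(z+),z)$ and $(\bar\rho(z'),z')$. Hence
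\[
\delta(z'-z)\le m(\bar\rho(z'))-m(\bar\rho(z+))\le m'(M)(s'-s).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

Part (i) follows from Lemma \ref{gap} and Propositions \ref{exist} and \ref{dualuniq}. Part (ii) follows from (a) and (b) of Lemma \ref{gap}, and part (iv) is Proposition \ref{reg}. If $\sigma(\{Z=0\})=0$, as is the case for every absolutely continuous $\sigma$, part (iii) is Proposition \ref{primaluniq}. The remaining case of (iii) is Proposition \ref{axis} below.\qed

\section{Measures that charge the axis}\label{sec:axis}

The twist argument in \cite[Section 4.2]{CS} needs $\partial_zP>0$, while only $\partial_zP\ge0$ is available in general. The following example shows that the conclusion itself can fail.

\begin{example}\label{ex}
Let $\sigma$ be the Dirac mass at $(\Upsilon_0,0)$, where $m'(s_1)<\Upsilon_0\le R_0$. Such an $\Upsilon_0$ exists when $R_0$ is large. Then $\bar P(s,z)=\Upsilon_0s+\text{const}$. If $\bar\rho$ were constant, it would equal $s_1$, and \eqref{bc} would give
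\[
\partial_t^2\Pi_{\bar P}(s_1,z)=(m'(s_1)-\Upsilon_0)\,e(s_1)<0 ,
\]
contrary to Lemma \ref{gap}(b). So $\bar\rho$ is not constant. For this $\sigma$ the energy does not involve $z$, so $z\mapsto\bar\rho(H-z)$ is a second minimizing profile.
\end{example}

The next proof is an infinitesimal version of one-dimensional displacement convexity \cite{Mc}, in the volume coordinate $\int_0^se$.

\begin{proposition}\label{axis}
For every $\sigma$, two minimizers of $I$ with nondecreasing profiles $\rho_0,\rho_1$ coincide.
\end{proposition}

\begin{proof}
Write $P=\bar P$. For $0<s<b$, let $a_i(s)$ be the measure of $\{z:\rho_i(z)<s\}$. This function is nondecreasing and left continuous, and $\chi_{\rho_i}$ is a.e.\ the indicator function of $\{z>a_i(s)\}$. Put
\[
a=\tfrac12(a_0+a_1),\qquad w=a_1-a_0,\qquad W(s)=\int_0^swe\,dt,\qquad f(s)=m(s)-P(s,0).
\]
Both $w$ and $W$ vanish for $s>M$. By Lemma \ref{gap}(a), it suffices to show that $w=0$ a.e.

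Let $A$ be the region between the graphs of $a_0$ and $a_1$. By \eqref{flat}, $\partial_zP=0$ a.e.\ in $A$. Since $P(s,\cdot)$ is convex and nondecreasing, for a.e.\ $s$ with $w(s)\neq0$ we have
\begin{equation}\label{column}
P(s,z)=P(s,0)\qquad\text{for }0\le z\le\max(a_0(s),a_1(s)).
\end{equation}

\emph{Step 1. We have $\int fwe\,ds=\int fw^2e\,ds=0$.} By \eqref{column}, the first integral equals $F_P(\chi_{\rho_0})-F_P(\chi_{\rho_1})=0$. Likewise, the indicator function of $\{z>a(s)\}$ gives $F_P$ the value $j(P)$. For $s<s'$,
\[
|w(s')^2-w(s)^2|\le2H|w(s')-w(s)|\le4H\big(a(s')-a(s)\big).
\]
So for $|\varepsilon|\le1/(4H)$ the function $a+\varepsilon w^2$ is nondecreasing, and it lies between $a_0$ and $a_1$. The region above its graph is therefore the domain of a profile, on which $F_P$ takes the value $j(P)-\varepsilon\int fw^2e\,ds$. This is at least $j(P)$ for both signs of $\varepsilon$.

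\emph{Step 2. The function $f$ vanishes on the support of the measure $dw$ in $(0,b)$.} A point $c$ of this support lies in the support of $da_i$ for some $i$. For small $\varepsilon>0$, the interval $(a_i(c-\varepsilon),a_i(c+\varepsilon))$ is nonempty, its closure contains $a_i(c)$, and $|\rho_i-c|\le\varepsilon$ on it. So \eqref{bc} gives $P(c,a_i(c))=m(c)$. On the other hand, $c$ is a limit of points $c_n$ at which \eqref{column} holds, and $\liminf a_i(c_n)\ge a_i(c)$. Hence $P(c,a_i(c))=P(c,0)$, and $f(c)=0$.

\emph{Step 3. The function $W$ vanishes outside the maximal open intervals $T\subset(0,b)$ on which $P(\cdot,0)$ is affine.} Let $\pi(s)=\partial_sP(s,0)$, which is nonnegative and nondecreasing. The function $P(s,z)-P(s,0)$ vanishes a.e.\ in $A$, so $\partial_sP=\pi$ a.e.\ in $A$. The measure $\mu_{\rho_0}-\mu_{\rho_1}$ is concentrated on $A$, has $s$-marginal $we\,ds$, and is pushed forward to zero by $\partial_sP$. Hence $we$ has zero integral over each of the sets $\{\pi<t\}$ and $\{\pi\le t\}$. If $s$ lies in no interval $T$, then $(0,s)$ is one of these sets up to a null set, and $W(s)=0$.

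\emph{Step 4. Conclusion.} Let $\Upsilon_T\ge0$ be the slope of $P(\cdot,0)$ on $T$, so that $f'=\Omega^2e-\Upsilon_T$ there. By Step 2, $d(fw)=f'w\,ds$ on $T$. By Step 3, $W$ vanishes at both ends of $T$. Since $W'=we$, two integrations by parts give
\[
\int_Tfw^2e\,ds=-\int_Tf'wW\,ds=-\int_T\Big(\Omega^2-\frac{\Upsilon_T}{e}\Big)WW'\,ds
=\frac{\Upsilon_T}2\int_T\frac{e'}{e^2}\,W^2\,ds\ \ge\ 0 .
\]
Outside the intervals $T$ we have $W=0$, and hence $w=0$ a.e. Summing over $T$ and using Step 1, we find $W=0$ on every $T$ with $\Upsilon_T>0$.

So $w=0$ a.e., except possibly on one interval $T_0$ of slope zero. There $f$ is strictly increasing, and by Step 2 the function $w$ is constant on each of $T_0\cap\{f<0\}$ and $T_0\cap\{f>0\}$. Since $\int we\,ds=0$, either $w=0$ a.e.\ or the two constants have opposite signs. In the second case $\int fwe\,ds\ne0$, contrary to Step 1.
\end{proof}

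\end{document}
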